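# Short proofs of the positivity theorems for the chromatic symmetric function in noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlberg and van Willigenburg proved two positivity theorems for the chromatic symmetric function $Y_G$ in noncommuting variables. If $G$ has $n$ vertices and $k$ components, then $(-1)^{n-k}Y_G$ is $\mathbf x$-positive. Also, $Y_G$ is $e$-positive exactly when $G$ is a disjoint union of complete graphs, and it is never $e$-negative. We prove both directly from the definitions. The first follows from one sign-reversing involution, whose fixed points are spanning forests. The second holds because a $0/1$ vector is not a proper average of other $0/1$ vectors.

## 1. Introduction

Fix $n\ge 1$ and noncommuting variables $x_1,x_2,\dots$. A *colouring* is a map $\kappa:[n]\to\{1,2,\dots\}$, and its *word* is $x_\kappa=x_{\kappa(1)}\cdots x_{\kappa(n)}$. For a simple graph $G=([n],E)$, Gebhard and Sagan [7] defined
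$$Y_G=\sum_{\kappa\text{ proper}}x_\kappa ,$$
where $\kappa$ is *proper* if adjacent vertices get different colours.

For a set partition $\pi$ of $[n]$, put
$$p_\pi=\sum_{\substack{\kappa\text{ constant on}\\ \text{each block of }\pi}}x_\kappa,
\qquad
e_\pi=\sum_{\substack{\kappa\text{ injective on}\\ \text{each block of }\pi}}x_\kappa .$$
Write $\sigma\le\pi$ if each block of $\sigma$ lies in a block of $\pi$. The functions $\mathbf x_\sigma$ of Bergeron, Hohlweg, Rosas and Zabrocki [3], called Schur functions in [6], are determined by
$$p_\pi=\sum_{\sigma\le\pi}\mathbf x_\sigma. \tag{1}$$

Each of these three families is a basis of the degree $n$ symmetric functions in noncommuting variables [3, 10]. A function is *positive* in a basis if all its coefficients are $\ge0$, and *negative* if they are all $\le 0$.

The main result of [6] is the following classification.

**Theorem 1** (Dahlberg and van Willigenburg [6, Theorems 4.8 and 4.14]). *Let $G$ be a simple graph on $[n]$ with $k$ connected components.*

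**(A)** *The function $(-1)^{n-k}Y_G$ is $\mathbf x$-positive. Thus $Y_G$ is $\mathbf x$-positive if $n-k$ is even, and $\mathbf x$-negative if $n-k$ is odd.*

**(B)** *The function $Y_G$ is $e$-positive if and only if $G$ is a disjoint union of complete graphs. It is never $e$-negative.*

### Previous proofs

The proofs in [6] are the only ones I know of. Later papers that mention these results, such as [1, 2], refer to [6].

The proof of (A) in [6] is a double induction on vertices and edges. It uses:

- the power sum expansion of $Y_G$;
- the relabelling and deletion–contraction rules of [7], the latter involving an operator $\uparrow$;
- a separate formula for trees (Lemma 4.4);
- a Möbius function computation showing that $\uparrow$ preserves $\mathbf x$-positivity (Lemma 4.7);
- the multiplicativity of $Y_G$ and of the $\mathbf x$-basis.

The proof of (B) computes two kinds of $e$-coefficient (Lemma 4.13). It uses:

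- the change of basis from $p$ to $e$ in [10], and the Möbius function of the partition lattice;
- the sign and nonvanishing of the Möbius function of the lattice of contractions of $G$;
- relabelling and multiplicativity, to reduce to connected graphs.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1. Of the ingredients above they keep only the power sum expansion, which is derived in one line. They use no induction, deletion–contraction or Möbius functions. Trees and disconnected graphs need no separate treatment.

The proofs also give more than the theorem. They show that the $\mathbf x$-coefficients of every graph count spanning forests, up to sign; [6] gives a cancellation-free formula for trees. They also extend (B) to every basis made of chromatic functions. These by-products are in Section 4, which is not needed for Theorem 1. Section 5 credits the classical ideas involved.

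## 2. Proof of (A)

We regard a set $S\subseteq E$ as a graph on all of $[n]$, and write $\pi(S)$ for its partition into components. Fix a set partition $\sigma$ of $[n]$. Call $S$ **good** if every block of $\sigma$ lies in one component of $S$, that is, if $\sigma\le\pi(S)$. Otherwise call $S$ **bad**. A superset of a good set is good.

**Step 1. The coefficient is a signed count of good sets.** Expanding the product gives
$$Y_G=\sum_{\kappa}x_\kappa\prod_{uv\in E}\bigl(1-\mathbf 1_{\kappa(u)=\kappa(v)}\bigr)=\sum_{S\subseteq E}(-1)^{|S|}p_{\pi(S)} .$$
By (1), the coefficient of $\mathbf x_\sigma$ in $Y_G$ is therefore
$$[\mathbf x_\sigma]Y_G=\sum_{S\text{ good}}(-1)^{|S|}. \tag{2}$$

**Step 2. Toggle the first edge that does not matter.** Order $E$ linearly. Say that an edge $f\in E$ **matters** for $S$ if there is a set $R\subseteq E\setminus\{f\}$, called a *witness*, such that

- $R$ and $S$ contain the same edges before $f$, and
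- $R$ is bad but $R\cup\{f\}$ is good.

Whether $f$ matters for $S$ depends only on the edges of $S$ before $f$.

Suppose that $S$ is good and some edge does not matter for $S$. Let $f$ be the first such edge, and put $S'=S\mathbin{\triangle}\{f\}$. Then $S'$ is good. Indeed, if it were bad, it would equal $S\setminus\{f\}$ and would be a witness for $f$. Since $S$ and $S'$ agree before $f$, the edge $f$ is also the first one that does not matter for $S'$.

So $S\mapsto S'$ pairs off terms of opposite sign in (2). What remains are the good sets for which every edge of $G$ matters. Call them **survivors**.

**Step 3. Every survivor $S$ has $n-k$ edges.**

*$S$ has no cycle.* Otherwise let $f$ be the last edge of a cycle in $S$, and let $R$ be a witness for $f$. Then $R$ contains the rest of the cycle, so $R$ and $R\cup\{f\}$ have the same components. This is impossible, since one is bad and the other is good.

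*$S$ has the same components as $G$.* Otherwise let $f$ be the last edge of $G$ joining two different components of $S$, and let $R$ be a witness for $f$. Each edge of $R$ lies in $S$ or comes after $f$. So $f$ is the only edge of $R\cup\{f\}$ joining different components of $S$.

Take any $u,v$ in the same block of $\sigma$. Since $R\cup\{f\}$ is good, it contains a path from $u$ to $v$. Since $S$ is good, this path starts and ends in the same component of $S$. It cannot use $f$, because it would then leave that component with no other edge to return by. So the path lies in $R$. Hence $R$ is good, a contradiction.

Thus $S$ is a forest with $n$ vertices and $k$ components, and so $|S|=n-k$. Now (2) becomes
$$[\mathbf x_\sigma]Y_G=(-1)^{n-k}\cdot\#\{\text{survivors}\},$$
which proves (A). $\qquad\blacksquare$

*Example.* Let $G$ be the triangle with edges $a=12$, $b=13$, $c=23$, in this order, and let $\sigma=12/3$. The good sets are $a$, $ab$, $ac$, $abc$ and $bc$. Once $a$ is present, $b$ does not matter, so $a$ cancels $ab$ and $ac$ cancels $abc$. The set $bc$ survives, with witnesses $\emptyset,\{c\},\{b\}$ for $a,b,c$ respectively. Hence $[\mathbf x_{12/3}]Y_G=1$.

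## 3. Proof of (B)

Let $K_\pi$ be the disjoint union of the complete graphs on the blocks of $\pi$. By definition $Y_{K_\pi}=e_\pi$, which is $e$-positive.

Now let $G$ be arbitrary, and write $Y_G=\sum_\pi c_\pi e_\pi$. In $Y_G$ and in each $e_\pi$, every word has coefficient $0$ or $1$, and the word $x_1x_2\cdots x_n$ has coefficient $1$. Comparing coefficients of this word gives
$$\sum_\pi c_\pi=1 .$$
So some $c_\tau$ is strictly positive, and $Y_G$ is not $e$-negative.

Suppose that all $c_\pi\ge0$.

- A word that occurs in $e_\tau$ has coefficient at least $c_\tau>0$ in $Y_G$, so it occurs in $Y_G$.
- A word that does not occur in $e_\tau$ has coefficient at most $1-c_\tau<1$ in $Y_G$, so it does not occur in $Y_G$.

Thus $G$ and $K_\tau$ have the same proper colourings. Two distinct vertices of a graph are nonadjacent exactly when some proper colouring gives them the same colour. Hence $G=K_\tau$. $\qquad\blacksquare$

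This completes the proof of Theorem 1.

## 4. Two by-products

The argument of Section 3 applies word for word with arbitrary graphs $H$ in place of the $K_\pi$, and gives the following.

**Proposition 2.** *If $Y_G=\sum_H c_HY_H$, summed over simple graphs $H$ on $[n]$ with all $c_H\ge0$, then $c_H=0$ for every $H\ne G$.*

So in any basis made of functions $Y_H$, such as those of [6, Section 5], $Y_G$ is positive only if it belongs to that basis.

The argument of Section 2 can be put in terms of Tutte's activities [12]. A *spanning forest* of $G$ is a forest $T\subseteq E$ with $\pi(T)=\pi(E)$. An edge $f\notin T$ is *externally active* if it is the last edge of the cycle in $T\cup\{f\}$. An edge $f\in T$ is *internally active* if it is the last edge of $G$ joining two different components of $T\setminus\{f\}$.

**Proposition 3.** *If $\sigma\not\le\pi(E)$, then $[\mathbf x_\sigma]Y_G=0$. Otherwise $(-1)^{n-k}[\mathbf x_\sigma]Y_G$ is the number of spanning forests $T$ such that*

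- *$T$ has no externally active edge, and*
- *removing any one internally active edge from $T$ separates two vertices in the same block of $\sigma$.*

*Proof.* If $\sigma\not\le\pi(E)$, no set is good. So assume $\sigma\le\pi(E)$. Then every spanning forest is good. Put
$$S_f^-=\{g\in S:g<f\},\qquad S_f^+=S_f^-\cup\{g\in E:g>f\}.$$
Call $f$ *idle* for $S$ if

(i) $S_f^-$ connects the ends of $f$, or

(ii) $S_f^+$ is good and does not connect the ends of $f$.

Any witness $R$ for $f$ satisfies $S_f^-\subseteq R\subseteq S_f^+$. The two arguments of Step 3 therefore show that an idle edge has no witness; in the second, use the components of $S_f^+$ in place of those of $S$. Idleness of $f$ depends only on $S_f^-$. So we may run Step 2 by toggling the first idle edge. This leaves the good sets with no idle edge. They are spanning forests, because the edge $f$ chosen in either half of Step 3 is idle.

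It remains to identify the idle edges for a spanning forest $T$.

If $f\notin T$, then $T\subseteq T_f^+$, so (ii) fails. Condition (i) says that $f$ is externally active.

If $f\in T$, then (i) fails, and $T\setminus\{f\}\subseteq T_f^+$. So $T_f^+$ fails to connect the ends of $f$ exactly when $f$ is internally active, and in that case $\pi(T_f^+)=\pi(T\setminus\{f\})$. Hence (ii) says that $f$ is internally active and $T\setminus\{f\}$ is good. $\qquad\blacksquare$

If $G$ is a tree, all its edges are internally active. The coefficient is then $(-1)^{n-1}$ if every edge lies on a path between two vertices in the same block of $\sigma$, and $0$ otherwise. This recovers [6, Lemma 4.4].

The second condition in Proposition 3 is preserved when blocks of $\sigma$ are merged. So for every graph,
$$\bigl|[\mathbf x_\sigma]Y_G\bigr|\le\bigl|[\mathbf x_\tau]Y_G\bigr|\qquad\text{whenever }\sigma\le\tau\le\pi(E).$$

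## 5. Sources of the ideas

The expansion in Step 1 is Whitney's inclusion–exclusion [13], in the form given for $Y_G$ in [7]. Toggling an extremal edge is the method of Blass and Sagan's proof of the broken circuit theorem [4]; see also [11]. Cancelling an alternating sum along an irrelevant variable is the parity argument familiar from decision tree complexity [9].

Sums like (2) have been studied in other settings. When $\sigma$ has exactly one non-singleton block, (2) is, up to sign, the domination invariant of network reliability; see [5]. For general $\sigma\le\pi(E)$ it is, up to sign, the constant term of Las Vergnas's Tutte polynomial of a matroid perspective [8]. The two matroids are the cycle matroids of $G$ and of the multigraph obtained by identifying each block of $\sigma$ to a point. The sign of (2) could also be deduced from that theory, and Proposition 3 is in the spirit of its activity expansions. I have not seen these connections applied to $Y_G$, and the proofs above do not use them.
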